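\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\osc}{\mathcal{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Ze}{\mathrm{O}}
\newcommand{\Eu}{\mathbf{E}}
\newcommand{\Lap}{\boldsymbol{\Delta}}
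\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the modularity criterion for indefinite Siegel theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roehrig proved that the Siegel theta series of an indefinite quadratic form is modular if its kernel solves a matrix version of Vignéras' differential equation. We prove this without determining the solutions and without constructing the Weil representation. Once the real and imaginary parts of the variable are diagonalized simultaneously, the inversion formula follows from a scalar ordinary differential equation of first order.
\end{abstract}

\maketitle

\section{Introduction}

The theta series of an indefinite quadratic form converges only after its terms have been weighted by a suitable kernel. Vignéras \cite{Vig77} found that a single differential equation for the kernel makes the series modular. Her criterion is now a standard tool, for example in the work on generalized error functions by Alexandrov, Banerjee, Manschot and Pioline \cite{ABMP18} and by Nazaroglu \cite{Naz18}.

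Roehrig \cite{Roe21} extended the criterion to arbitrary genus $n$. She expands the kernel in Hermite functions, describes a basis of solutions in terms of polynomials with a determinantal homogeneity, and computes the Fourier transform attached to each basis element. For positive definite forms, Howard \cite{How26} has recently given another proof, based on the adelic Weil representation and its infinitesimal form.

The proof given here covers all signatures and needs no description of the solutions. It rests on the following observation. The antisymmetric part of Roehrig's system says that the kernel is invariant under $\SO(n)$, so we may work in coordinates in which the variable $Z$ is diagonal. There the Fourier transform can be taken one column at a time, and each column requires just one diagonal entry of the system.

We now state the result. We write $\e(z):=\exp(2\pi iz)$, and $Z=X+iY$ is a point of the Siegel upper half-space $\HH_n$. We fix a non-degenerate symmetric matrix $A\in\Z^{m\times m}$ of signature $(r,s)$ and put
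\[
\ip{U}{V}:=\tr(U^\T AV),\qquad L:=\Z^{m\times n},\qquad L':=A^{-1}L.
\]

\begin{defi}
Let $\lambda\in\Z$ and $k:=m/2+\lambda$. Let $f:\R^{m\times n}\to\C$ be a function for which
\begin{equation}\label{growth}
\varphi(U):=f(U)\exp\bigl(-\pi\ip{U}{U}\bigr)\quad\text{lies in the Schwartz space }\Sch(\R^{m\times n}).
\end{equation}
For $H,K\in\R^{m\times n}$ we set
\[
f_Z(U):=\det Y^{-\lambda/2}f(UY^{1/2})\e\bigl(\ip{U}{UZ}/2\bigr),\qquad
\theta_{H,K}(Z):=\sum_{U\in H+L}f_Z(U)\e\bigl(\ip{K}{U}\bigr).
\]
The $n\times n$ matrices of differential operators $\Eu$ and $\Lap_A$ have the entries
\[
\Eu_{ij}:=\sum_{\mu=1}^mU_{\mu i}\frac{\partial}{\partial U_{\mu j}},\qquad
(\Lap_A)_{ij}:=\sum_{\mu,\nu=1}^m(A^{-1})_{\mu\nu}\frac{\partial^2}{\partial U_{\mu i}\,\partial U_{\nu j}}.
\]
\end{defi}

An integral symmetric matrix is \emph{even} if its diagonal entries are even. The \emph{level} of an even matrix $A$ is the least positive integer $N$ for which $NA^{-1}$ is even. The following is \cite[Theorem 1.5]{Roe21}, with the congruence subgroup made explicit.

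\begin{theo}\label{main}
Let $A$ be even of level $N$. Suppose that $f$ satisfies \eqref{growth} and
\begin{equation}\label{system}
\Bigl(\Eu-\frac{\Lap_A}{4\pi}\Bigr)f=\lambda\cdot I\cdot f.
\end{equation}
Then
\[
\theta_{\Ze,\Ze}\bigl((aZ+b)(cZ+d)^{-1}\bigr)=\chi(\gamma)\det(cZ+d)^{m/2+\lambda}\,\theta_{\Ze,\Ze}(Z)
\]
for all $\gamma$ in
\[
\Gamma_0(N):=\bigl\{\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\operatorname{Sp}_{2n}(\Z)\mid c\equiv\Ze \bmod N\bigr\}.
\]
Here $\chi$ has absolute value $1$ and depends only on $A$ and $n$. It is a character if $m$ is even, and a multiplier system of half-integral weight if $m$ is odd.
\end{theo}

\begin{remark}
As in \cite{Roe21}, we obtain the behavior under $Z\mapsto-Z^{-1}$ for all real characteristics $H,K$, whether or not $A$ is even (Proposition \ref{inversion}). The passage from the generators of the modular group to a congruence subgroup is not carried out in \cite{Roe21}, so we include a proof of it.
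\end{remark}

Section \ref{sec:notation} lists the three classical facts that we quote and relates our argument to earlier work. In Section \ref{sec:fourier} we compute the Fourier transform of $f_Z$ from the differential equation. In Section \ref{sec:theta} we deduce the transformation laws.

\section{Notation and preliminaries}\label{sec:notation}

For each $\gamma\in\Gamma_n:=\operatorname{Sp}_{2n}(\Z)$ we fix a holomorphic square root of $\det(cZ+d)$ on the convex set $\HH_n$, and $\det(cZ+d)^k$ denotes its $2k$-th power. For the matrices
\[
T_S:=\begin{pmatrix}I&S\\\Ze&I\end{pmatrix}\quad(S=S^\T\in\Z^{n\times n})\qquad\text{and}\qquad J:=\begin{pmatrix}\Ze&-I\\I&\Ze\end{pmatrix}
\]
we take, respectively, the root $1$ and the root of $\det Z$ that has the value $\e(n/8)$ at $Z=iI$. We write
\[
(F|\gamma)(Z):=\det(cZ+d)^{-k}F\bigl((aZ+b)(cZ+d)^{-1}\bigr).
\]
The chosen roots satisfy the cocycle relation up to signs $\sigma(\gamma_1,\gamma_2)=\pm1$. Since $2k\equiv m\bmod 2$, we have
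\begin{equation}\label{cocycle}
(F|\gamma_1)|\gamma_2=\sigma(\gamma_1,\gamma_2)^m\,F|(\gamma_1\gamma_2).
\end{equation}
A \emph{multiplier system} is a function $\chi$ of absolute value $1$ with $\chi(\gamma_1)\chi(\gamma_2)=\sigma(\gamma_1,\gamma_2)^m\chi(\gamma_1\gamma_2)$. For even $m$ this is a character. For odd $m$ it amounts to a character of the metaplectic double cover.

For column vectors $u,v\in\R^m$ we likewise write $\ip{u}{v}:=u^\T Av$, and $q(u):=\ip{u}{u}/2$. We put
\[
\widehat g(V):=\int_{\R^{m\times n}}g(U)\e\bigl(-\ip{U}{V}\bigr)\,dU,\qquad
\kappa:=\e\bigl((r-s)/8\bigr)\,|\det A|^{-1/2}.
\]
Beyond calculus, linear algebra and Fourier inversion, we use only the following facts.

\smallskip
\noindent\emph{Generators} (see \cite[pp.\,322--328]{Fre83}). The matrices $T_S$ and $J$ generate $\Gamma_n$. Because $T_S^{-1}=T_{-S}$ and $J^{-1}=J^3$, every element of $\Gamma_n$ is a product of them.

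\smallskip
\noindent\emph{Poisson summation.} The lattices $L$ and $L'$ are dual with respect to $\ip{\cdot}{\cdot}$, and $L'$ has covolume $|\det A|^{-n}$. So for $g\in\Sch(\R^{m\times n})$ and $H,K\in\R^{m\times n}$,
\begin{equation}\label{poisson}
\sum_{U\in K+L'}g(U)\e\bigl(-\ip{H}{U}\bigr)=|\det A|^n\sum_{V\in H+L}\widehat g(V)\e\bigl(\ip{K}{V-H}\bigr).
\end{equation}

\noindent\emph{Fresnel's integral} (see \cite[Theorem 7.6.1]{Hor83}). For $\epsilon>0$, the tempered distribution $\epsilon^{-m/2}\e(q/\epsilon)$ on $\R^m$ has the Fourier transform $\kappa\e(-\epsilon q)$. Thus, for $\psi\in\Sch(\R^m)$ and $x\in\R^m$,
\begin{equation}\label{fresnel}
\epsilon^{-m/2}\int_{\R^m}\psi(u)\e\bigl(q(u-x)/\epsilon\bigr)\,du
=\kappa\,|\det A|\int_{\R^m}\widehat\psi(w)\e\bigl(\ip{w}{x}-\epsilon q(w)\bigr)\,dw.
\end{equation}
By dominated convergence and Fourier inversion, this tends to $\kappa\,\psi(v)$ as $\epsilon\to0$ and $x\to v$.

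\begin{example}\label{siegel}
Split $A=A^++A^-$ according to its positive and negative eigenvalues, and let $f(U)=\exp(2\pi\tr(U^\T A^-U))$. Then \eqref{growth} holds, because $A^+-A^-$ is positive definite. From $A^-A^{-1}A^-=A^-$ and $\tr(A^{-1}A^-)=s$ we get
\[
\Eu f=4\pi\,U^\T A^-U\cdot f,\qquad \Lap_Af=\bigl(4\pi sI+16\pi^2\,U^\T A^-U\bigr)f.
\]
So \eqref{system} holds with $\lambda=-s$. In this case $\theta_{\Ze,\Ze}$ is Siegel's classical theta series, times $\det Y^{s/2}$. It is not identically zero, since all its terms are positive at $Z=iI$.
\end{example}

\begin{remark}
In the language of Weil \cite{Wei64}, the system \eqref{system} says that $\varphi$ is an eigenvector for the Lie algebra of a maximal compact subgroup of the metaplectic group. Deducing modularity from such a property is a well-known method, and it is not confined to definite forms; see Shintani \cite{Shi75}, Vignéras \cite{Vig76}, Lion and Vergne \cite{LV80} and Howard \cite{How26}. To follow it, one constructs the Weil representation, differentiates it on the Schwartz space, and proves the invariance of the theta distribution.

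We use none of these results, but two of our tools belong to that circle of ideas. The kernel in Lemma \ref{mehler} is Mehler's kernel \cite{Meh66} in its oscillatory form, known as the propagator of the harmonic oscillator and as the kernel of the fractional Fourier transform \cite{Con37}. Lemma \ref{commute} is a finite case of Weil's principle that the symplectic group normalizes the Heisenberg group. Simultaneous diagonalization is, of course, standard as well. Our contribution is to use it to split Roehrig's system into columns, so that the criterion follows from these two calculations. We do not know of an earlier proof along these lines.
\end{remark}

\section{Vignéras' differential equation and the Fourier transform}\label{sec:fourier}

From now on $f$ satisfies \eqref{growth} and \eqref{system}. In this section $A$ need not be even.

\subsection{The equation in a single column}
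On functions of $u\in\R^m$ we consider the operators
\[
E:=\sum_{\mu}u_\mu\frac{\partial}{\partial u_\mu},\qquad
\Delta:=\sum_{\mu,\nu}(A^{-1})_{\mu\nu}\frac{\partial^2}{\partial u_\mu\partial u_\nu},\qquad
\osc:=2\pi q(u)-\frac{\Delta}{4\pi}.
\]
The next lemma contains all that we need from \eqref{system}.

\begin{lemma}\label{columns}
\textup{(a)} We have $\varphi(UR)=\varphi(U)$ for all $R\in\SO(n)$.

\textup{(b)} As a function of any one column of $U$, the other columns being fixed, $\varphi$ satisfies $\osc\varphi=k\varphi$.
\end{lemma}

\begin{proof}
(a) The matrices $\Lap_A$ and $I$ are symmetric, so \eqref{system} gives $\Eu_{ij}f=\Eu_{ji}f$. For a real skew-symmetric matrix $\Omega$ it follows that
\[
\frac{d}{dt}f\bigl(U\exp(t\Omega)\bigr)=\sum_{i,j}\Omega_{ij}\,(\Eu_{ij}f)\bigl(U\exp(t\Omega)\bigr)=0.
\]
Every $R\in\SO(n)$ has the form $\exp(\Omega)$, and $\ip{UR}{UR}=\ip{U}{U}$.

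(b) For $g(u)=\exp(-2\pi q(u))$ the product rule gives $\Delta(fg)=g\cdot(\Delta-4\pi E+8\pi^2q-2\pi m)f$, that is,
\[
\osc(fg)=g\cdot\Bigl(E-\frac{\Delta}{4\pi}+\frac m2\Bigr)f.
\]
If $u$ is the $j$-th column of $U$, the right-hand side equals $kfg$ by the entry $(j,j)$ of \eqref{system}.
\end{proof}

\begin{lemma}\label{mehler}
For $0<t<\pi$ and $u,v\in\R^m$ let
\[
M_t(u,v):=(\sin t)^{-m/2}\e\Bigl(\bigl(q(u)+q(v)\bigr)\cot t-\frac{\ip{u}{v}}{\sin t}\Bigr).
\]
If $\psi\in\Sch(\R^m)$ satisfies $\osc\psi=k\psi$, then
\[
\int_{\R^m}M_t(u,v)\,\psi(u)\,du=\kappa\exp(-ikt)\,\psi(v).
\]
\end{lemma}

\begin{proof}
Fix $v$ and call the integral $y(t)$. The gradient of $M_t$ in $u$ is $2\pi iAw\,M_t$, where $w=(u\cos t-v)/\sin t$. Hence $\Delta M_t=\bigl(2\pi im\cot t-8\pi^2q(w)\bigr)M_t$, and expanding $q(u)+q(w)$ gives
\[
\osc M_t=\Bigl(2\pi\,\frac{q(u)+q(v)-\ip{u}{v}\cos t}{\sin^2t}-\frac{im}{2}\cot t\Bigr)M_t=i\,\frac{\partial M_t}{\partial t}.
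\]
The derivatives of $M_t$ grow at most polynomially in $u$, locally uniformly in $t$. We may therefore differentiate under the integral sign and integrate by parts:
\[
iy'(t)=\int(\osc M_t)\,\psi\,du=\int M_t\,(\osc\psi)\,du=k\,y(t).
\]
So $\exp(ikt)\,y(t)$ is constant on $(0,\pi)$. To find the constant, let $t<\pi/2$, put $\epsilon=\tan t$ and complete the square:
\[
M_t(u,v)=(\cos t)^{-m/2}\e\bigl(-\epsilon q(v)\bigr)\cdot\epsilon^{-m/2}\e\bigl(q(u-v/\cos t)/\epsilon\bigr).
\]
Now \eqref{fresnel} shows that $y(t)\to\kappa\,\psi(v)$ as $t\to0$.
\end{proof}

\subsection{The Fourier transform in arbitrary genus}
If $G$ is any real $n\times n$ matrix with $GG^\T=Y$ and $\det G>0$, then $Y^{-1/2}G\in\SO(n)$. So Lemma \ref{columns}(a) gives
\begin{equation}\label{anyroot}
f_Z(U)=\det G^{-\lambda}\,\varphi(UG)\e\bigl(\ip{U}{UX}/2\bigr).
\end{equation}
In particular $f_Z$ is a Schwartz function, and $\theta_{H,K}$ converges absolutely. We use the freedom in the choice of $G$ to diagonalize $X$.

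\begin{prop}\label{fourier}
For all $Z\in\HH_n$ we have $\widehat{f_Z}=\kappa^n\det Z^{-k}\,f_{-Z^{-1}}$.
\end{prop}

\begin{proof}
Choose $R\in\SO(n)$ such that $C:=R^\T Y^{-1/2}XY^{-1/2}R$ is diagonal, and write $C=\diag(\cot t_j)$ with $0<t_j<\pi$. Put $D:=\diag(\sin t_j)$, $G:=Y^{1/2}R$ and $\widetilde G:=(G^\T)^{-1}D$. Since $-(\cot t+i)^{-1}=(-\cot t+i)\sin^2t$, we have
\[
Z=G\,(C+iI)\,G^\T\qquad\text{and}\qquad-Z^{-1}=\widetilde G\,(-C+iI)\,\widetilde G^\T.
\]
Let $u_j$ be the columns of $UG$ and $v_j$ those of $V\widetilde G$. Then $\ip{U}{V}=\sum_j\ip{u_j}{v_j}/\sin t_j$, and by \eqref{anyroot}
\begin{align*}
f_Z(U)&=\det G^{-\lambda}\,\varphi(u_1,\dots,u_n)\e\Bigl(\sum_jq(u_j)\cot t_j\Bigr),\\
f_{-Z^{-1}}(V)&=\det G^{\lambda}\det D^{-\lambda}\,\varphi(v_1,\dots,v_n)\e\Bigl(-\sum_jq(v_j)\cot t_j\Bigr).
\end{align*}
As $dU=\det G^{-m}\,du_1\cdots du_n$, the first formula yields
\[
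\widehat{f_Z}(V)=\frac{\det D^{m/2}}{\det G^{m+\lambda}}\e\Bigl(-\sum_jq(v_j)\cot t_j\Bigr)\int\varphi(u_1,\dots,u_n)\prod_jM_{t_j}(u_j,v_j)\,du_1\cdots du_n.
\]
We integrate over one column after the other. By Lemmas \ref{columns}(b) and \ref{mehler}, the $j$-th integration replaces $u_j$ by $v_j$ in $\varphi$ and contributes the factor $\kappa\exp(-ikt_j)$. Comparing with the second formula, we find
\[
\widehat{f_Z}(V)=\kappa^n\,\omega^{-2k}f_{-Z^{-1}}(V),\qquad\text{where}\quad\omega:=\det G\,\prod_j\frac{\exp(it_j/2)}{\sqrt{\sin t_j}}.
\]
Finally, $\omega^2=\det Z$, because $\cot t+i=\exp(it)/\sin t$. Both $\omega$ and $Z$ are continuous functions of $(G,t_1,\dots,t_n)$ on the connected set $\{\det G>0\}\times(0,\pi)^n$. At $G=I$, $t_j=\pi/2$ we have $Z=iI$ and $\omega=\e(n/8)$. So $\omega$ is the root of $\det Z$ fixed in Section \ref{sec:notation}.
\end{proof}

\section{Modular transformation behavior of the theta series}\label{sec:theta}

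\subsection{The generators of the modular group}

\begin{prop}\label{inversion}
For all $H,K\in\R^{m\times n}$, whether or not $A$ is even,
\[
\theta_{H,K}(-Z^{-1})=\overline\kappa^{\,n}\det Z^{k}\e\bigl(\ip{H}{K}\bigr)\sum_{V\in L'/L}\theta_{V+K,-H}(Z).
\]
\end{prop}

\begin{proof}
Take $g=f_Z$ in \eqref{poisson}. The left-hand side is $\sum_{V\in L'/L}\theta_{V+K,-H}(Z)$. By Proposition \ref{fourier}, the right-hand side is
\[
(\kappa\,|\det A|)^n\det Z^{-k}\e\bigl(-\ip{H}{K}\bigr)\,\theta_{H,K}(-Z^{-1}),
\]
and $\kappa\,|\det A|=1/\overline\kappa$.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Proposition 4.10]{Roe21}, the root of unity in this formula is given as $i^{-mn/2}(-1)^{(s/2+\beta)n+\beta s}$, where $\beta$ is the degree of homogeneity of a polynomial $P_\beta$. Since $P_\beta(-V)=\det(-I_n)^\beta P_\beta(V)$, the term $\beta s$ should read $\beta n$. The factor then becomes $\e(n(s-r)/8)$, in agreement with ours.
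\end{remark}

For the rest of the paper, $A$ is even of level $N$. If $B$ is even and $S$ is integral and symmetric, then
\begin{equation}\label{parity}
\tr(BS)=\sum_iB_{ii}S_{ii}+2\sum_{i<j}B_{ij}S_{ij}\in2\Z.
\end{equation}
Moreover, $V^\T BV$ is even for every integral matrix $V$. Hence $\ip{V}{VS}\in2\Z$ for $V\in L$, and for $U\in L'$ the number $\e(\ip{U}{US}/2)$ depends only on $U$ modulo $L$.

\begin{defi}
For a function $h:L'/L\to\C$ we put $\theta[h](Z):=\sum_{U\in L'}h(U)f_Z(U)$ and
\[
(\rho_{T_S}h)(U):=\e\bigl(\ip{U}{US}/2\bigr)h(U),\qquad
(\rho_Jh)(U):=\overline\kappa^{\,n}\sum_{V\in L'/L}\e\bigl(-\ip{U}{V}\bigr)h(V).
\]
\end{defi}

These operators do not involve $f$ or $\lambda$. They are unitary, since $|\kappa|^{-2n}$ is the order of $L'/L$. We have
\begin{equation}\label{generators}
\theta[h]\,|\,\gamma=\theta[\rho_\gamma h]\qquad\text{for }\gamma=T_S\text{ and for }\gamma=J.
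\end{equation}
For $T_S$ this is immediate from the definition of $f_Z$. For $J$ it is Proposition \ref{inversion}, applied to each term of $\theta[h]=\sum_{H\in L'/L}h(H)\,\theta_{H,\Ze}$.

\subsection{The congruence subgroup}
Let $\delta$ be the indicator function of the zero class in $L'/L$, so that $\theta[\delta]=\theta_{\Ze,\Ze}$. To follow $\delta$ through a product of generators, we use the operators
\[
\bigl(W(P,Q)h\bigr)(U):=\e\bigl(\ip{P}{U+Q/2}\bigr)\,h(U+Q)\qquad(P,Q\in L').
\]
We regard $(P,Q)$ as an $m\times2n$ matrix.

\begin{lemma}\label{commute}
For $\gamma=T_S$ and for $\gamma=J$ we have $W(P,Q)\,\rho_\gamma=\rho_\gamma\,W\bigl((P,Q)\gamma^\T\bigr)$.
\end{lemma}

\begin{proof}
Apply both sides to $h$ and evaluate at $U$. For $\gamma=T_S$ we have $(P,Q)\gamma^\T=(P+QS,Q)$, and both sides give
\[
\e\bigl(\ip{U}{US}/2+\ip{P+QS}{U+Q/2}\bigr)\,h(U+Q).
\]
For $\gamma=J$ we have $(P,Q)\gamma^\T=(-Q,P)$. After the substitution $V\mapsto V+P$ on the left, both sides give
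\[
\overline\kappa^{\,n}\sum_{V\in L'/L}\e\bigl(-\ip{U}{V}-\ip{Q}{V+P/2}\bigr)\,h(V+P).\qedhere
\]
\end{proof}

\begin{prop}\label{level}
Write $\gamma\in\Gamma_0(N)$ as a product $\gamma_1\cdots\gamma_l$ of matrices $T_S$ and $J$, and put $\rho:=\rho_{\gamma_l}\cdots\rho_{\gamma_1}$. Then $\rho\delta=\zeta\delta$ for some $\zeta\in\C$ with $|\zeta|=1$.
\end{prop}

\begin{proof}
Let $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ and $P\in L'$. Applying Lemma \ref{commute} $l$ times, we get
\[
W(P,\Ze)\,\rho\delta=\rho\,W(Pa^\T,Pc^\T)\,\delta.
\]
Here $Pa^\T\in L'$ and $Pc^\T\in NL'\subset L$, so $W(Pa^\T,Pc^\T)$ multiplies $\delta$ by
\[
\e\bigl(\ip{Pa^\T}{Pc^\T}/2\bigr)=\e\bigl(\tr(P^\T AP\,c^\T a)/2\bigr).
\]
The matrix $NP^\T AP=(AP)^\T(NA^{-1})(AP)$ is even. The matrix $c^\T a/N$ is integral, and it is symmetric because $\gamma$ is symplectic. By \eqref{parity} the factor is $1$.

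Thus $W(P,\Ze)\rho\delta=\rho\delta$, which means that $\e(\ip{P}{U})\,(\rho\delta)(U)=(\rho\delta)(U)$ for all $P,U\in L'$. Since $L$ is the dual lattice of $L'$, the function $\rho\delta$ vanishes outside the zero class. So $\rho\delta=\zeta\delta$, and $|\zeta|=1$ because $\rho$ is unitary.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\gamma\in\Gamma_0(N)$, and let $\rho$ and $\zeta$ be as in Proposition \ref{level}. By \eqref{cocycle} and \eqref{generators},
\[
\theta_{\Ze,\Ze}\,|\,\gamma=\pm\,\theta[\delta]\,|\,\gamma_1\,|\cdots|\,\gamma_l=\pm\,\theta[\rho\delta]=\pm\,\zeta\,\theta_{\Ze,\Ze}.
\]
This is the asserted transformation law with $\chi(\gamma):=\pm\zeta$. Neither the sign nor $\zeta$ depends on $f$ or $\lambda$. In particular, the law holds with the same $\chi(\gamma)$ for the non-zero series of Example \ref{siegel}. It follows that $\chi(\gamma)$ is independent of the chosen factorization of $\gamma$ and, by \eqref{cocycle}, that
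\[
\chi(\gamma)\chi(\gamma')=\sigma(\gamma,\gamma')^m\chi(\gamma\gamma')\qquad\text{for all }\gamma,\gamma'\in\Gamma_0(N).
\]
So $\chi$ is a multiplier system that depends only on $A$ and $n$, and it is a character when $m$ is even.\qed

\begin{remark}
The last step identifies $\chi$ with the multiplier of the classical series in Example \ref{siegel}. The transformation law of that series was studied by Andrianov and Maloletkin, for definite forms in \cite{AM75} and for indefinite forms in \cite{AM78}. We have not used their results.
\end{remark}

\end{document}
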